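\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\bP}{\overline{\mathcal{P}}}

\begin{document}

\title{On the Hauptvermutung for Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies what a Morse-Smale gradient flow, or its flow category, knows about the underlying closed manifold. We prove that two smooth manifolds carry the same such flows, up to topological equivalence, if and only if they are PL homeomorphic.

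We also prove that the Kirby-Siebenmann invariant of any single topological equivalence vanishes in the homology of the fundamental group. Hence the Hauptvermutung holds for equivalences of gradient flows on aspherical manifolds, and no Morse-Smale gradient flow on a fake torus is equivalent to one on the standard torus. On $2$-connected manifolds of dimension at least five, by contrast, every homeomorphism is isotopic to an equivalence.
\end{abstract}
\maketitle

\section{Introduction}
Cohen, Jones and Segal \cite{CJS} proposed to record a gradient flow by its flow category. The objects of this category are the critical points, and its morphism spaces are the compactified moduli spaces of trajectories. They asserted that, in the Morse-Smale case, its classifying space is homeomorphic to the manifold. Their argument needs corner structures on the moduli spaces and associative gluing maps, which were supplied in \cite{latour, BH, qin1, qin2, qin3, wehrheim}. Recently, Calle and Liu \cite{CL} recovered the homotopy type of the manifold under a condition weaker than transversality, and Fourel \cite{fourel} identified the flow category with the exit path category of the stratification by ascending manifolds.

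These results leave a basic question open. Does a gradient flow, regarded as a purely topological object, know more about the manifold than its homeomorphism type? It cannot know the smooth structure in general. As observed in \cite[Section 2]{qin2}, the height functions of a standard sphere and of an exotic sphere have topologically conjugate flows. However, between homeomorphism and diffeomorphism lies PL homeomorphism. By the work of Kirby and Siebenmann \cite{KS}, the Hauptvermutung fails in each dimension $n\ge5$: a homeomorphism $h:M\to N$ is isotopic to a PL homeomorphism only if a class $\kappa(h)\in H^3(M;\Z/2)$ vanishes.

This paper shows that the totality of gradient flows records exactly the PL structure. In the following statements, $M$ and $N$ are closed connected smooth manifolds, $n=\dim M$, and a flow is the negative gradient flow of a Morse function, for an arbitrary metric satisfying the Morse-Smale condition.

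\begin{bigthm}\label{thmA}
The following are equivalent.

(1). $M$ and $N$ are PL homeomorphic.

(2). Every flow on $M$ is topologically equivalent to a flow on $N$.

(3). Every flow category on $M$ is isomorphic, as a topological category, to a flow category on $N$.

Moreover, $M$ carries a single flow, independent of $N$, on which it suffices to test (2) or (3).
\end{bigthm}

The test flow in Theorem \ref{thmA} has many critical points. The next theorem applies to every flow.

\begin{bigthm}\label{thmB}
Suppose $h:M\to N$ is a topological equivalence between two flows.

(1). If $n\le4$, then $h$ is isotopic to a diffeomorphism.

(2). If $n\ge5$, then the Poincar\'e dual of $\kappa(h)$ maps to zero in $H_{n-3}(\pi_1(M);\Z/2)$. In particular, if $\pi_i(M)=0$ for $2\le i\le n-3$, then $h$ is isotopic to a PL homeomorphism.
\end{bigthm}

Thus the PL type of an aspherical manifold, or of a spherical space form, is determined by any one of its flow categories. For example, in each dimension $n\ge5$ there are smooth manifolds which are homeomorphic, but not PL homeomorphic, to the torus $T^n$ (see \cite[\S15A]{wall} and \cite{HW}). No flow on such a manifold is topologically equivalent to any flow on $T^n$.

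The hypothesis on the homotopy groups cannot be dropped.

\begin{bigthm}\label{thmC}
Suppose $M$ is $2$-connected and $n\ge5$. Then every homeomorphism $M\to N$ is isotopic to a topological equivalence between two flows.
\end{bigthm}

Part (1) of Theorem \ref{thmB} is close to folklore, since a topological handle decomposition of a $4$-manifold determines a smoothing; compare Prishlyak's classification \cite{prishlyak}. To our knowledge, the results in dimensions $n\ge5$ are new.

The mechanism behind Theorem \ref{thmB} is as follows. We rebuild $M$ from products of compactified ascending and descending manifolds, glued along moduli spaces. The Hauptvermutung holds for the moduli spaces of dimension at most three. Away from the other moduli spaces, we can therefore combine the ascending manifolds of one flow with the descending manifolds of the other. This gives a third PL structure, and comparing the three structures gives a homology in $M\times M$ along the trajectories.

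Several ingredients come from elsewhere. The passage from the diagonal to the products of ascending and descending manifolds is due to Harvey and Lawson \cite{HL}. We use the face structures of \cite{qin1, wehrheim}, which are those underlying the associativity theorem of \cite{qin3}. The projections in Section \ref{sec_proj} are a smooth version of the tubular families of Palis \cite{palis}, built in the manner of Mather's control data \cite{mather}. The smoothing theory is that of \cite{KS}.

The paper is organized as follows. Section \ref{sec_moduli} recalls the spaces of broken trajectories. Section \ref{sec_main} states the main theorems in their precise form and deduces Theorems \ref{thmA}--\ref{thmC}. Sections \ref{sec_faces} and \ref{sec_obstruction} prove the rigidity results. Sections \ref{sec_proj} and \ref{sec_transport} construct equivalences. Section \ref{sec_byproduct} records a byproduct on smooth flow categories.

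\section{Moduli Spaces}\label{sec_moduli}
In this section, we fix notation and recall the facts we need. Homology and cohomology always have coefficients in $\Z/2$.

\begin{definition}
A \emph{Morse-Smale field} on $M$ is a vector field $X=-\nabla f$, where $f$ is a Morse function and the descending manifold $\D(p)$ is transverse to the ascending manifold $\A(q)$ for all critical points $p$ and $q$. A \emph{topological equivalence} between two such fields is a homeomorphism carrying oriented orbits to oriented orbits.
\end{definition}

Denote the flow of $X$ by $\phi_t$ and the index of $p$ by $|p|$. Write $p\succ q$ if $p\ne q$ and there is a trajectory from $p$ to $q$. Put
\[
K_j=\bigcup_{|p|\le j}\D(p),\qquad K_j^*=\bigcup_{n-|p|\le j}\A(p).
\]
These sets are compact.

Let $\bM(p,q)$ be the space of possibly broken trajectories from $p$ to $q$. Let $\bD(p)$ be the space of those from $p$ to an arbitrary point of $M$, and $\bA(q)$ the space of those from an arbitrary point to $q$. They are topologized by the Hausdorff distance between images. Thus a topological equivalence induces homeomorphisms of all these spaces, and these commute with concatenation. It also preserves indices. The \emph{flow category} has the critical points as objects and the $\bM(p,q)$ as spaces of nonidentity morphisms.

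\begin{definition}
A vector field is \emph{locally trivial} if each zero $p$ has a chart $(x,y)\in\R^{n-|p|}\times\R^{|p|}$ in which the field is $(-x,y)$.
\end{definition}

The following facts are known.

\begin{lemma}\label{lem_known}
(1). The two ends of a continuous path of Morse-Smale fields are topologically equivalent by a homeomorphism isotopic to the identity.

(2). Every Morse-Smale field is joined by such a path to a locally trivial one.

(3). Suppose a locally trivial vector field has transverse invariant manifolds, and each orbit converges to a zero in both directions. Then it is the negative gradient of a Morse function which equals $|p|+\frac12(|x|^2-|y|^2)$ near each zero $p$.
\end{lemma}

For (1), structural stability gives equivalences arbitrarily $C^0$ close to the identity between sufficiently close fields \cite{PS, robinson}. The homeomorphism group of $M$ is locally contractible \cite{EK}, so these are isotopic to the identity. Statement (2) goes back to Newhouse, Peixoto and Franks; see \cite[Theorem A]{qin2} for a complete proof. Statement (3) is \cite[Theorem B]{smale1}.

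For a locally trivial field, we always take $f$ as in (3). We rescale the charts so that they contain pairwise disjoint \emph{boxes} $\{|x|\le2,\ |y|\le2\}$, on which $f=|p|+c(|x|^2-|y|^2)$ for a small $c>0$. An orbit enters the box of $p$ with $f\ge|p|$ and leaves it with $f\le|p|$. Hence it meets at most one box of each index, and meets that box in a connected set.

The next proposition is an elementary form of the theorem of \cite{CJS}.

\begin{proposition}\label{prop_category}
Two Morse-Smale fields are topologically equivalent if and only if their flow categories are isomorphic as topological categories. Every such isomorphism is induced by an equivalence.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_known}, we may assume both fields are locally trivial. The category determines the indices. Indeed, if $|p|>0$, then almost every point of $\D(p)$ flows to a minimum, so $|p|=1+\max_{q\prec p}\dim\bM(p,q)$. Consider the map
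\[
\bigsqcup_{p\succ q}\bM(p,q)\times[\,|q|,|p|\,]\longrightarrow M
\]
sending $(\gamma,t)$ to the point of $\gamma$ at which $f=t$. It is a continuous surjection of compact Hausdorff spaces, hence a quotient map. The image of $(\gamma,t)$ is either a critical point of index $t$ on $\gamma$, or the point of height $t$ on one unbroken piece of $\gamma$. The unbroken pieces are the indecomposable factors of $\gamma$, so the fibers of the map are determined by the category. An isomorphism of categories therefore descends to a homeomorphism, which is the desired equivalence. The converse was noted above.
\end{proof}

Suppose now that $X$ is locally trivial. Let $\bP$ be the compactification of the space $M\times[0,\infty)$ of trajectories of finite duration. The added elements are the trajectories between two points of $M$ which are broken at one or more critical points. They form the space
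\[
M^\sharp=\bigcup_pF_p,\qquad F_p=\bA(p)\times\bD(p).
\]
For $p\succ q$, we have
\begin{equation}\label{eq_faces}
F_p\cap F_q=\bA(p)\times\bM(p,q)\times\bD(q),
\end{equation}
and $F_p\cap F_q=\emptyset$ if $p$ and $q$ are incomparable. Denote the starting point and the end point of a trajectory by $e_-$ and $e_+$. These maps are continuous.

Suppose $B$ is one of $\bM(p,q)$, $\bD(p)$, $\bA(q)$ and $\bP$. Denote by $\partial B$ the set of its broken elements; in particular, $\partial\bP=M^\sharp$. Let $T:B\to[-\infty,\infty]$ be the duration of a trajectory. For an end at a critical point, time is counted from the sphere $|y|=1$ in $\D(p)$, or up to the sphere $|x|=1$ in $\A(q)$. Then $T^{-1}(\infty)=\partial B$.

\begin{proposition}\label{prop_corners}
$B$ is a compact smooth manifold with corners. The set $\partial B$ is a union of faces. The face of trajectories broken at $r$ is the smoothly embedded product of the spaces of trajectories before and after $r$. Near a trajectory broken exactly at $r_1,\dots,r_k$, there are corner coordinates $\lambda_1,\dots,\lambda_k$ such that $T+\sum_i\log\lambda_i$ is smooth.
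\end{proposition}

This is \cite[Theorem 2.3]{wehrheim} together with the charts constructed there; see also \cite{BH, qin1}. We recall these charts for later use. A piece of trajectory of duration $-\log\lambda$ in a box runs from $(\xi,\lambda\eta)$ to $(\lambda\xi,\eta)$, and $\lambda=0$ describes a broken piece. Suppose $b\in B$ is broken exactly at $r_1,\dots,r_k$. Cut each element near $b$ along hypersurfaces $|x|=\mathrm{const}$ and $|y|=\mathrm{const}$ in the boxes of the $r_i$. This gives pieces with data $(\xi_i,\eta_i,\lambda_i)$, where $\xi_i$ and $\eta_i$ range over spheres. (If $b$ starts at $r_1$, omit the first cut and let $\xi_1$ range over a ball. Do likewise if $b$ ends at $r_k$.) The remaining parts have bounded duration, so the elements near $b$ are the solutions of smooth matching equations. Transversality says precisely that
\begin{equation}\label{eq_matching}
\text{the linearized equations at $b$ are surjective with the $\lambda_i$ held fixed.}
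\end{equation}
Hence the $\lambda_i$ are corner coordinates. The equations decouple along $\lambda_i=0$, and the formula for $T$ follows.

\section{Main Theorems}\label{sec_main}
In this section, we state our results precisely and deduce the theorems of the Introduction.

Suppose $V$ is a topological manifold without boundary, of dimension at least $5$. Two PL structures on $V$ have a difference class $\kappa(\cS,\cS')\in H^3(V)$. It is additive, and natural under homeomorphisms and restriction to open subsets. It vanishes if and only if the structures are isotopic \cite[Essays IV and V]{KS}. A smooth manifold has a PL structure given by any smooth triangulation, unique up to isotopy \cite{munkres}. For a homeomorphism $h:M\to N$, put $\kappa(h)=\kappa(\cS_M,h^*\cS_N)$. We also recall that a PL homeomorphism between smooth manifolds of dimension at most $6$ is isotopic to a diffeomorphism \cite{cerf, HM}.

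\begin{theorem}\label{thm_low}
Suppose $n\le4$. Then every topological equivalence between Morse-Smale fields on $M$ and $N$ is isotopic to a diffeomorphism.
\end{theorem}

Let $\Pi(M)$ be the space of homotopy classes, relative to the ends, of paths in $M$. The endpoint map $(e_-,e_+):\Pi(M)\to M\times M$ is the covering associated with the diagonal subgroup of $\pi_1(M)\times\pi_1(M)$.

\begin{definition}
Let $R(X)\subseteq\Pi(M)$ be the set of classes of paths which run down a broken trajectory of $X$ and contain at least one critical point.
\end{definition}

\begin{theorem}\label{thm_obstruction}
Suppose $n\ge5$, and $h:M\to N$ is a topological equivalence from a Morse-Smale field $X$ to another Morse-Smale field. Then there exists $z\in H_{n-3}(R(X))$ such that
\[
(e_-)_*z=0\qquad\text{and}\qquad(e_+)_*z=\kappa(h)\cap[M].
\]
\end{theorem}

For the opposite direction, consider the compact set
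\[
Y(X)=\bigcup_{1\le|q|\le|p|\le5}\D(p)\cap\A(q).
\]
It is obtained from $K_5$ by removing the basins of the minima.

\begin{theorem}\label{thm_transport}
Suppose $n\ge6$, $X$ is a Morse-Smale field on $M$, and $g:M\to N$ is a homeomorphism. Assume $\kappa(g)$ restricts to zero on a neighborhood of $Y(X)$. Then $g$ is isotopic to a topological equivalence from $X$ to a Morse-Smale field on $N$.
\end{theorem}

The test field of Theorem \ref{thmA} comes from the following proposition. Embed $M$ in a Euclidean space.

\begin{proposition}\label{prop_short}
For each $\epsilon>0$, there is a Morse-Smale field on $M$ whose broken trajectories all have diameter less than $\epsilon$.
\end{proposition}
\begin{proof}
Let $u_1,\dots,u_l$ be the Euclidean coordinates and fix $\delta>0$. Call $W_{i,k}=M\cap\{u_i=k\delta\}$, $k\in\Z$, a wall. By Sard's theorem, after translating $M$ we may assume the walls are in general position. By compactness, there is $\eta\in(0,\delta/2)$ such that, at each point of $M$, the differentials $du_i|_{TM}$ with $\operatorname{dist}(u_i,\delta\Z)\le\eta$ are linearly independent.

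Choose $\beta\ge0$ supported in $[-\eta,\eta]$ with $\beta(0)>0$. Let $b'(t)=\sum_k(-1)^k\beta(t-k\delta)$ and $f_0=-\sum_ib(u_i)$. At a point on a wall, choose a tangent vector $v$ with $du_i(v)=(-1)^k$ whenever $|u_i-k\delta|\le\eta$. Then $df_0(v)<0$. A partition of unity gives a vector field $X_0$ near the walls such that $X_0f_0<0$ and
\begin{equation}\label{eq_walls}
(-1)^kX_0u_i>0\quad\text{on }W_{i,k}.
\end{equation}
Perturb $f_0$ to a Morse function $f$, and choose a metric with $-\nabla f=X_0$ near the walls. By \cite[Theorem A]{smale1}, a small perturbation gives a Morse-Smale field still satisfying (\ref{eq_walls}). A broken trajectory cannot cross $W_{i,k}$ and $W_{i,k+1}$ in the same direction. Hence each $u_i$ varies by at most $2\delta$ along it. Take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Conditions (2) and (3) are equivalent, flow by flow, by Proposition \ref{prop_category}. Suppose (1) holds. If $n\le5$, then $M$ and $N$ are diffeomorphic. If $n\ge6$, apply Theorem \ref{thm_transport} to a PL homeomorphism. In both cases we get (2).

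Conversely, take $X$ as in Proposition \ref{prop_short}, with $\epsilon$ so small that $\epsilon$-close maps into $M$ are homotopic. Suppose $h$ is an equivalence from $X$ to a Morse-Smale field on $N$. If $n\le4$, use Theorem \ref{thm_low}. If $n\ge5$, note that $e_-$ and $e_+$ are homotopic on $R(X)$. Theorem \ref{thm_obstruction} then gives $\kappa(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Part (1) is Theorem \ref{thm_low}. Let $\nu:M\to B\pi_1(M)$ be the classifying map. The maps $\nu e_-$ and $\nu e_+$ agree on the constant paths, and these carry the fundamental group of $\Pi(M)$. Since the target is aspherical, the two maps are homotopic. Theorem \ref{thm_obstruction} gives $\nu_*(\kappa(h)\cap[M])=0$. If $\pi_i(M)=0$ for $2\le i\le n-3$, then $\nu$ is $(n-2)$-connected, so $\nu_*$ is injective on $H_{n-3}(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
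If $n=5$, then $H^3(M)=0$, so every homeomorphism is isotopic to a diffeomorphism. If $n\ge6$, then $M$ has a Morse-Smale field $X$ without critical points of index $1$ or $2$ \cite[Theorem 6.1]{smale2}. The compact set $Y(X)$ is then a finite union of submanifolds of dimension at most $2$. Its third \v{C}ech cohomology vanishes, so Theorem \ref{thm_transport} applies to every $g$.
\end{proof}

\begin{remark}
For $n\ge6$, the generator of $\pi_3(\mathrm{TOP}/\mathrm{O})=\Z/2$ defines a smoothing of $S^3\times S^{n-3}$ with nonzero $\kappa$. By Theorem \ref{thmC}, equivalences which are not isotopic to PL homeomorphisms exist in each of these dimensions. For a general $M$, we do not determine exactly which classes occur as $\kappa(h)$ for some pair of flows. Theorem \ref{thm_obstruction} gives a necessary condition and Theorem \ref{thm_transport} a sufficient one.
\end{remark}

\section{Face Structures}\label{sec_faces}
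In this section, all fields are locally trivial. A \emph{smooth triangulation} of a manifold with corners, or of its boundary, is a homeomorphism from a finite complex which is a smooth embedding on each simplex, and for which the faces are subcomplexes.

\begin{lemma}\label{lem_PL}
The spaces $\bM(p,q)$, $\bD(p)$ and $\bA(q)$ have smooth triangulations with the following properties.

(1). They are PL manifolds, and all concatenation maps are PL embeddings. Consequently the product structures on the $F_p$ define a PL structure on $M^\sharp$.

(2). $\bD(p)$ and $\bA(q)$ are PL balls.

(3). For large $\tau$, there are smooth triangulations $g_\tau:M^\sharp\to M$ with this PL structure, and $g_\tau\to e_-$ uniformly as $\tau\to\infty$.
\end{lemma}
\begin{proof}
We use induction on the dimension of $B$, treating $B=\bP$ last. Each face of $B$ is a product of spaces of smaller dimension. By the inductive hypothesis, the product PL structures agree on the intersections of faces. After subdivision, they give a smooth triangulation of $\partial B$.

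Choose a smooth vector field $V$ on $B$ which points inward across every face, that is, $V\lambda_i>0$ along $\lambda_i=0$. By Proposition \ref{prop_corners},
\[
VT=-\sum_i\frac{V\lambda_i}{\lambda_i}+O(1)
\]
near a point of $\partial B$. So $VT<0$ at the unbroken elements near $\partial B$. Short orbits of $V$ issuing from $\partial B$ fill a neighborhood of $\partial B$, and the sets $\{T\ge\tau\}$ shrink to $\partial B$. Thus, for large $\tau$, the orbit issuing from $b\in\partial B$ crosses $\{T=\tau\}$ transversally at a first time $s_\tau(b)$. The function $s_\tau$ is smooth on each face and tends to zero uniformly. Flowing $b$ for time $ts_\tau(b)$ defines a homeomorphism
\[
\partial B\times[0,1]\longrightarrow\{T\ge\tau\},
\]
which is a smooth embedding on the product of each face with $[0,1]$.

At $t=1$, we get a smooth triangulation of the closed manifold $\{T=\tau\}$. It extends to a smooth triangulation of the manifold with boundary $\{T\le\tau\}$ by \cite[Theorem 10.6]{munkres}. Adding the collar $\partial B\times[0,1]$, we get a smooth triangulation of $B$ extending that of $\partial B$. This proves (1).

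For $B=\bD(p)$ or $\bA(q)$, the set $\{T\le\tau\}$ is the image of the unit disk under the flow. This proves (2). For $B=\bP$, we have $\{T=\tau\}=M\times\{\tau\}$. Let $g_\tau$ be the above triangulation of this level set. Since $s_\tau\to0$ and $e_-$ is continuous on $\bP$, we get (3).
\end{proof}

Suppose $h:M\to N$ is a topological equivalence. We mark the objects on $N$ with primes. The induced homeomorphisms $\bA(p)\to\bA{}'(hp)$ and $\bD(p)\to\bD{}'(hp)$ combine to a homeomorphism $h^\sharp:M^\sharp\to N^\sharp$, with $e_-h^\sharp=he_-$.

\begin{lemma}\label{lem_sharp}
For large $\tau$, $h$ is isotopic to $g'_\tau h^\sharp g_\tau^{-1}$.
\end{lemma}
\begin{proof}
Both $g'_\tau h^\sharp$ and $hg_\tau$ converge uniformly to $he_-$. Hence $g'_\tau h^\sharp g_\tau^{-1}$ converges uniformly to $h$. The homeomorphism group is locally contractible \cite{EK}.
\end{proof}

\begin{lemma}\label{lem_straight}
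The homeomorphisms induced by $h$ on the spaces $\bM(p,q)$, $\bD(p)$ and $\bA(q)$ can be isotoped, commuting with concatenation throughout, so that they become PL on all of these spaces of dimension at most $3$, and on those $\bD(p)$ and $\bA(q)$ of dimension $4$. These isotopies induce an isotopy of $h^\sharp$.
\end{lemma}
\begin{proof}
We use induction on $\dim B$. The products of the isotopies already chosen give an isotopy on $\partial B$. Extend it over $B$ by a collar, obtaining an isotopy $h_t:B\to B'$.

If $\dim B\le4$, then $h_1$ is PL on $\partial B$. If $\dim B\le3$, then $h_1$ is isotopic to a PL homeomorphism relative to $\partial B$, by the Hauptvermutung in these dimensions \cite{moise, hamilton}. If $B$ is a $4$-dimensional $\bD(p)$ or $\bA(q)$, the same follows from Lemma \ref{lem_PL}(2) and the Alexander trick. In these cases, choose an isotopy $k_t$ of $B$ relative to $\partial B$ such that $k_0$ is the identity and $h_1k_1$ is PL. Replace $h_t$ by $h_tk_t$.
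\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_low}]
By Lemma \ref{lem_known}, we may assume the fields are locally trivial. Since $n\le4$, Lemma \ref{lem_straight} makes $h^\sharp$ PL. By Lemmas \ref{lem_PL} and \ref{lem_sharp}, $h$ is isotopic to a PL homeomorphism, and hence to a diffeomorphism.
\end{proof}

\section{Proof of Theorem \ref{thm_obstruction}}\label{sec_obstruction}
The set $R(X)$ and the maps $e_\pm$ are natural under topological equivalences. By Lemma \ref{lem_known}, we may therefore assume that both fields are locally trivial.

Apply Lemma \ref{lem_straight}, and use the resulting homeomorphisms to identify the trajectory spaces of the two fields. Each of these spaces now has an unprimed and a primed PL structure. The two structures are equal on the spaces of dimension at most $3$. They give PL structures $\cS$ and $\cS'$ on $M^\sharp$. By Lemma \ref{lem_sharp},
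\[
\kappa^\sharp:=\kappa(\cS,\cS')=g_\tau^*\kappa(h).
\]
Define the closed subpolyhedra
\[
Z=\bigcup_{|p|-|q|\ge5}F_p\cap F_q,\qquad Z_+=\bigcup_{|p|\ge4}F_p,\qquad Z_-=\bigcup_{|q|\le n-4}F_q
\]
of $M^\sharp$. Then $Z\subseteq Z_+\cap Z_-$. Let $U=M^\sharp-Z$.

\begin{lemma}\label{lem_hybrid}
There exists $u\in H^3(U)$ which restricts to zero on $M^\sharp-Z_+$, and to $\kappa^\sharp$ on $M^\sharp-Z_-$.
\end{lemma}
\begin{proof}
Give $F_p=\bA(p)\times\bD(p)$ the product of the unprimed structure on $\bA(p)$ and the primed structure on $\bD(p)$. Consider the intersection (\ref{eq_faces}). From $F_p$, its middle factor $\bM(p,q)$ receives the primed structure. From $F_q$, it receives the unprimed one. The two outer factors receive the same structures from both sides. If this intersection meets $U$, then $|p|-|q|\le4$. So $\dim\bM(p,q)\le3$, and the two structures agree. Hence the polyhedra $F_p\cap U$ glue to a polyhedral structure $\cS''$ on $U$.

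We check that $\cS''$ is a PL manifold structure. Add the PL $n$-manifolds $F_p\cap U$ one at a time, in order of increasing index. Each meets the preceding union in the closed subset $(\bA(p)\times\partial\bD(p))\cap U$. This is a PL $(n-1)$-manifold in the boundary of $F_p\cap U$. By invariance of domain, it also lies in the boundary of the preceding union. The union of two PL $n$-manifolds along such a subset is a PL manifold: a vertex link there is a union of two balls, along either a facet or their whole boundaries.

Put $u=\kappa(\cS|_U,\cS'')$. The set $M^\sharp-Z_+$ meets only those $F_p$ with $\dim\bD(p)\le3$. So $\cS''=\cS$ there. The set $M^\sharp-Z_-$ meets only those $F_q$ with $\dim\bA(q)\le3$. So $\cS''=\cS'$ there. The lemma follows.
\end{proof}

By Lemma \ref{lem_PL}(2), $M$ has a CW structure with open cells $\A(p)$ and skeleta $K_j^*$, and another with open cells $\D(q)$ and skeleta $K_j$ (compare \cite{qin1, qin2}). Give $M\times M$ the product CW structure, with open cells $\A(p)\times\D(q)$, and lift it to $\Pi(M)$.

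Parametrize each element of $M^\sharp$ affinely by the values of $f$. This is a continuous family of paths. It gives a homotopy $e_-\simeq e_+$ on $M^\sharp$, and a continuous map $E:M^\sharp\to\Pi(M)$ with image $R=R(X)$.

\begin{lemma}\label{lem_cells}
$R$ is a finite subcomplex of $\Pi(M)$, and $E(Z)$ lies in its $(n-5)$-skeleton $R^{(n-5)}$.
\end{lemma}
\begin{proof}
Suppose the first and last breaks of an element of $M^\sharp$ are at $p$ and $q$, possibly with $p=q$. Let $\gamma$ be its part between them. It lies in $\A(p)\times\{\gamma\}\times\D(q)$. The map $E$ carries this set onto an open cell over $\A(p)\times\D(q)$, of dimension $n-|p|+|q|$. So $R$ is a compact union of open cells. For an element of $Z$, we have $|p|-|q|\ge5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obstruction}]
Let $\hat u\in H_{n-3}(M^\sharp,Z)$ be the Lefschetz dual of $u$. The natural map
\[
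H_{n-3}(R)\longrightarrow H_{n-3}(R,R^{(n-5)})
\]
is an isomorphism. Define $z\in H_{n-3}(R)$ to be the class corresponding to $E_*\hat u$.

The map $e_-$ carries both $R^{(n-5)}$ and $Z_+$ into $K^*_{n-4}$. Hence the image of $(e_-)_*z$ in $H_{n-3}(M,K^*_{n-4})$ is the image of $\hat u$ under
\[
H_{n-3}(M^\sharp,Z)\longrightarrow H_{n-3}(M^\sharp,Z_+)\xrightarrow{(e_-)_*}H_{n-3}(M,K^*_{n-4}).
\]
The first arrow is dual to restriction from $U$ to $M^\sharp-Z_+$, so it kills $\hat u$ by Lemma \ref{lem_hybrid}. Since $K^*_{n-4}$ has dimension at most $n-4$, the map $H_{n-3}(M)\to H_{n-3}(M,K^*_{n-4})$ is injective. Thus $(e_-)_*z=0$.

Likewise, $e_+$ carries both $R^{(n-5)}$ and $Z_-$ into $K_{n-4}$. By Lemma \ref{lem_hybrid}, $\hat u$ and $\kappa^\sharp\cap[M^\sharp]$ have the same image in $H_{n-3}(M^\sharp,Z_-)$. So $(e_+)_*z$ and $(e_+)_*(\kappa^\sharp\cap[M^\sharp])$ have the same image in $H_{n-3}(M,K_{n-4})$, and are therefore equal. Finally, $e_+\simeq e_-\simeq g_\tau$ for large $\tau$. Hence
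\[
(e_+)_*z=(g_\tau)_*\big(g_\tau^*\kappa(h)\cap[M^\sharp]\big)=\kappa(h)\cap[M].\qedhere
\]
\end{proof}

\section{Compatible Projections}\label{sec_proj}
To prove Theorem \ref{thm_transport}, we shall change the smooth structure along the descending manifolds. In this section, we put the field in a form where transversality survives such changes.

Suppose $X$ is locally trivial. In the box of a critical point $p$, the functions
\[
w_p=|y|\,x\qquad\text{and}\qquad\sigma_p=x/|x|
\]
are constant along orbits. Extend them along the orbits which meet the box. Near $\D(p)-\{p\}$, the map $w_p$ is a submersion to $\R^{n-|p|}$ with zero set $\D(p)$. Near $\A(p)-\{p\}$, the map $\sigma_p$ is a submersion to $S^{n-|p|-1}$, and so is its restriction to $\A(p)$. Where $w_p\ne0$, we have $\sigma_p=w_p/|w_p|$.

\begin{definition}
A locally trivial Morse-Smale field is \emph{controlled at $q$} if, for every $p\succ q$, the map $w_p$ is a smooth function of $\sigma_q$ near each point of $\D(p)\cap\A(q)$. It is \emph{controlled} if it is controlled at every critical point of positive index.
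\end{definition}

\begin{proposition}\label{prop_control}
Every Morse-Smale field is joined to a controlled one by a path of Morse-Smale fields.
\end{proposition}
\begin{proof}
We may start with a locally trivial field. We treat the critical points one at a time, in order of decreasing index. Suppose $1\le|q|\le n-1$ and $X$ is controlled at all points of larger index. In the box of $q$, use the first integrals $\sigma=x/|x|$ and $v=|x|y$ as coordinates on $L=\{|x|=1,\ |y|<1\}$. Let $S=\{v=0\}\subseteq L$.

\textit{(1). Construction of a retraction.}

Call a smooth retraction $\rho$ of a neighborhood of $S$ in $L$ onto $S$ \emph{good} at $a\in S\cap\D(p)$ if $w_p\circ\rho=w_p$ near $a$. We construct $\rho$ which is good at all points of $S$. Start with $\rho=\sigma$, and suppose inductively that $\rho$ is good on $S\cap K_{i-1}$. Let $|p|=i$.

We claim that $\rho$ is good at all points of $S\cap\D(p)$ sufficiently near $K_{i-1}$. Suppose $a_j\in S\cap\D(p)$ converge to $a\in S\cap\D(r)$, where $|r|<i$. After passing to a subsequence, the trajectories from $p$ to $a_j$ converge to a trajectory broken at $r_1\succ\dots\succ r_l=r$. Apply the control condition at one point of each of its first $l$ pieces. For large $j$, we find that near $a_j$ the map $w_p$ is a function of $\sigma_{r_1}=w_{r_1}/|w_{r_1}|$, the map $w_{r_1}$ is a function of $\sigma_{r_2}$, and so on. So $w_p$ is a function of $w_r$ near $a_j$. Since $w_r\circ\rho=w_r$ on a fixed neighborhood of $a$, $\rho$ is good at $a_j$ for large $j$. This proves the claim.

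The points of $S\cap\D(p)$ at which $\rho$ is not good therefore form a compact set $C$. By transversality, $w_p|_S$ is a submersion near $C$. So there is a smooth map $\Lambda(s,w)\in S$, defined for $s\in S$ near $C$ and $w$ near $w_p(s)$, such that
\[
w_p(\Lambda(s,w))=w,\qquad\Lambda(s,w_p(s))=s.
\]
Choose a cutoff function $\beta$ on $S$, equal to $1$ near $C$, whose support lies in this neighborhood and misses $K_i-\D(p)$. Near the support of $\beta$, replace $\rho$ by
\[
\Lambda\big(\rho,\ (1-\beta\circ\rho)\,w_p\circ\rho+(\beta\circ\rho)\,w_p\big).
\]
This is a retraction which is good along $C$. It equals $\rho$ near each point of $S\cap K_i$ where $\rho$ was good. Doing this for all $p$ of index $i$ completes the induction.

\textit{(2). Modification of the field.}

Let $\beta$ now be a cutoff function on $\R^{|q|}$, equal to $1$ near $0$ and supported in the unit ball. For small $\epsilon>0$,
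\[
\theta_s(\sigma,v)=\big(\rho(\sigma,s\beta(v/\epsilon)v),\,v\big),\qquad0\le s\le1,
\]
is an isotopy of $L$ which fixes $S$. Change the $\sigma$-component of $X$ in the region $\{\frac12\le|x|\le1,\ |v|\le\epsilon\}$ so that the holonomy from $|x|=1$ to $|x|=\frac12$ becomes $\theta_s$. This gives a path of fields $X_s$ with $X_0=X$. The equations for $|x|$ and $y$ are unchanged, so $X_sf=Xf$.

For $X_1$, the map $\sigma_q$ equals $\rho$ near $S$ in $L$. Hence $X_1$ is controlled at $q$. The control conditions already obtained concern orbits which avoid the modified region, so they persist.

\textit{(3). Transversality.}

It remains to show that all $X_s$ satisfy transversality when $\epsilon$ is small. Otherwise, there are $\epsilon_j\to0$, $s_j\in[0,1]$, and nontransverse trajectories from some $p$ to some $r$ for the corresponding fields. They must meet the modified region. Moreover $r\ne q$, since neither $\D(p)\cap L$ nor $\A(q)\cap L$ has changed. By compactness of $\bD(p)$ and $\bA(r)$, a subsequence converges to a trajectory of $X$ broken at $q$.

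Consider the matching equations near this trajectory, with the cuts at $|x|=1$ and $|y|=1$ in the box of $q$. The piece at $q$ enters at $(\xi,\lambda\eta)$. The only effect of the modification is to replace its exit point $(\lambda\xi,\eta)$ by
\[
\big(\lambda\,\rho(\xi,s\beta(\lambda\eta/\epsilon)\lambda\eta),\ \eta\big).
\]
The derivatives of the first entry with respect to $\xi$ and $\eta$ are $O(\lambda)$, uniformly in $s$ and $\epsilon$. So the linearized equations, with all $\lambda_i$ held fixed, converge to those of the broken trajectory. By (\ref{eq_matching}), they are surjective for large $j$. This means that the trajectories are transverse, which is a contradiction.

Finally, shrink the boxes and rescale the charts. This only multiplies the maps $w_p$ by constants.
\end{proof}

\section{Proof of Theorem \ref{thm_transport}}\label{sec_transport}
We first recall the smoothing theory we use. Suppose $V$ is a topological manifold without boundary, $\dim V\ge5$, and $C\subseteq V$ is closed. A concordance between two smoothings is a smoothing of $V\times[0,1]$ restricting to them at the ends. Pulling back by an isotopy gives a concordance. The following are \cite[Essay I, Theorems 4.1, 4.2 and 5.1]{KS}.

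\medskip
(S1). Suppose $\Sigma_0$ and $\Sigma_1$ are joined by a concordance which is constant near $C$, and $D\subseteq V$ is compact. Then there is an isotopy $\theta_s$ from the identity, with compact support disjoint from $C$, such that $\theta_1^*\Sigma_0=\Sigma_1$ near $D$.

(S2). Suppose $\Sigma$ is a smoothing of $V$. Any concordance of $\Sigma$ defined near $C$ agrees near $C$ with a concordance of $\Sigma$ defined on $V$.

(S3). Suppose a smoothing of $V\times\R^m$ is a product with $\R^m$ over a neighborhood of $C$. Then it is concordant to a product with $\R^m$, by a concordance which is constant over a smaller neighborhood of $C$.
\medskip

In addition, if $V$ is smooth, then the concordance classes of its smoothings correspond to $[V,\mathrm{TOP}/\mathrm{O}]$, naturally under restriction to open subsets. For $i\le6$, the group $\pi_i(\mathrm{TOP}/\mathrm{O})$ is $\Z/2$ if $i=3$ and zero otherwise, and the associated class in $H^3(V)$ is $\kappa$ \cite[Essays IV and V]{KS}.

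\begin{lemma}\label{lem_cone}
Suppose $k\ge6$, and a smoothing of $\R^m\times D^k$ is, near the boundary, the product of $\R^m$, a smoothing $S$ of $S^{k-1}$, and the radial coordinate. Then it is concordant, relative to a neighborhood of the boundary, to the smoothing defined by the chart
\[
(x,y)\longmapsto\big(x,\ |y|\,\psi(y/|y|)\big)
\]
for some diffeomorphism $\psi:S\to S^{k-1}$.
\end{lemma}
\begin{proof}
By (S3), we may assume the smoothing is $\R^m\times\Delta$, where $\Delta$ is a smoothing of $D^k$. Since $\Delta$ is contractible with simply connected boundary, the $h$-cobordism theorem gives a diffeomorphism $\Psi:\Delta\to D^k$ \cite[\S9]{milnor}. By uniqueness of collars, we may assume $\Psi$ is conical near the boundary. The Alexander trick gives an isotopy from $\Psi$ to the cone on $\psi=\Psi|_S$, fixed near the boundary.
\end{proof}

By Lemma \ref{lem_known} and Proposition \ref{prop_control}, we may assume $X$ is controlled. Let $\Sigma$ be the pullback by $g$ of the smooth structure of $N$. We shall change $\Sigma$ by concordances, keeping the same name for it, until the orbits of $X$ become those of a smooth Morse-Smale field.

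\begin{definition}
A smoothing $\Sigma$ is \emph{adapted} on an open set $\Omega\subseteq M$ if there is a $\Sigma$-smooth vector field $X'$ on $\Omega$ with the following properties.

(1). $X'$ has the same oriented orbits as $X|_\Omega$.

(2). Each critical point $q\in\Omega$ has a $\Sigma$-smooth chart $(x',y')$ in which $X'=(-x',y')$. If $|q|\ge1$, then $x'=x$ and $|y'|=|y|$.
\end{definition}

Away from the critical points, two such fields are positively proportional. So being adapted is a local property, by a partition of unity. It is preserved under pulling back by $\phi_t$, provided we replace the chart in (2) by $(x,e^{-t}y'\circ\phi_t)$. It is also preserved under pulling back by a homeomorphism which preserves oriented orbits and is the identity near the critical points of positive index.

\begin{lemma}\label{lem_submersion}
Suppose $\Sigma$ is adapted on a forward invariant open set $\Omega$. Suppose $p\succ q$, $q\in\Omega$, $|q|\ge1$ and $a\in\D(p)\cap\A(q)\cap\Omega$. Then $w_p$ is $\Sigma$-smooth near $a$, and both $w_p$ and $w_p|_{\A(q)}$ are $\Sigma$-submersions at $a$.
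\end{lemma}
\begin{proof}
Near $q$, we have $\sigma_q=x'/|x'|$. So $\sigma_q$ and $\sigma_q|_{\A(q)}$ are $\Sigma$-submersions there, away from $x'=0$. The same holds near $a$, since $\sigma_q$ is constant along the orbits of $X'$. Since $X$ is controlled, $w_p=\omega\circ\sigma_q$ near $a$ for a smooth map $\omega$. This $\omega$ is a submersion, because $w_p$ is one for the original smooth structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_transport}]
We show, by induction on $k\ge5$, that $\Sigma$ can be made adapted near $K_k$.

\textit{(1). The case $k=5$.}

The compact set $Y(X)$ has dimension at most $4$. Choose a neighborhood on which $\kappa(g)$ vanishes. The inclusion of a sufficiently small neighborhood into this one factors, up to homotopy, through a $4$-dimensional complex, namely the nerve of a fine cover of $Y(X)$. So the map to $\mathrm{TOP}/\mathrm{O}$ classifying $\Sigma$ is null-homotopic near $Y(X)$. By (S2), we may assume $\Sigma$ is the original smooth structure near $Y(X)$.

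Remove from $K_5$ the open balls $|x|<\frac12$ about the minima. The remaining compact set is carried by $\phi_{-t}$ into any given neighborhood of $Y(X)$, for large $t$. After pulling back by $\phi_{-t}$, we may assume $\Sigma$ is the original structure near this compact set.

Consider a thin shell $S^{n-1}\times\R$ about the unit sphere at a minimum. The set $K_5$ meets it in a product, and $\Sigma$ is a product near this set. Since $n-1\ge5$, (S3) and (S2) make $\Sigma$ a product near the unit spheres, without changing it near the part of $K_5$ outside the open unit balls. Apply Lemma \ref{lem_cone}, with $m=0$, to each unit ball. Now $X$ itself is $\Sigma$-smooth near $K_5$, and it is linear in the new charts at the minima. At the other critical points of $K_5$, the original charts are $\Sigma$-smooth. So $\Sigma$ is adapted near $K_5$.

\textit{(2). The inductive step.}

Suppose $6\le k\le n$, and $\Sigma$ is adapted near $K_{k-1}$. The flow carries $\Omega=\{f<k-c/8\}$ into any given neighborhood of $K_{k-1}$. After pulling back by $\phi_t$, we may assume $\Sigma$ is adapted on $\Omega$.

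Let $|p|=k$. We do the following for all such $p$ simultaneously. The constructions are independent, since no orbit meets two boxes of index $k$. Put
\[
Q=\{|x|<\delta,\ |y|=1\}=\mathbb{B}_\delta\times S^{k-1}
\]
in the box of $p$, where $\mathbb{B}_\delta$ is an open ball in $\R^{n-k}$. We shall shrink $\delta$ several times. For small $\delta$, $\Omega$ contains $\phi_t(Q)$ for all $t\ge-\frac12$. On $Q$, we have $w_p=x$.

\textit{(I). Making $\Sigma$ a product in the flow direction.}

The orbits of $X'$ in $\phi_{(-1/2,1/2)}(Q)$ are the intervals of this flow box. Hence their orbit space $Q$ inherits a smoothing $\Sigma_Q$, and the projection to $Q$ is a submersion with intervals as fibers. Choose a smooth section. Flowing from it along $X'$ gives a smooth product neighborhood.

Slide points along the intervals, by a compactly supported homeomorphism, so as to carry a product neighborhood of $Q$ for the flow $\phi_t$ onto this one, over a smaller ball. This homeomorphism is isotopic to the identity by linear interpolation on the intervals. Pull back $\Sigma$ by it and shrink $\delta$. Then $\Sigma$ is still adapted on $\Omega$, and near $Q$ it is the product of $\Sigma_Q$ and the time coordinate $\log|y|$.

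\textit{(II). Making $\Sigma_Q$ a product.}

Let $C$ be the compact set of points of $\{0\}\times S^{k-1}$ which do not flow to a minimum. By Lemma \ref{lem_submersion}, $w_p:Q\to\mathbb{B}_\delta$ is a $\Sigma_Q$-submersion near $C$. Shrinking $\delta$, we get a neighborhood $O$ of $C$ in $S^{k-1}$, smoothed by $\Sigma_Q$, and a smooth embedding $\mathbb{B}_\delta\times O\to Q$ over $\mathbb{B}_\delta$ which is the inclusion over $0$.

This is a continuous family of open embeddings $O\to S^{k-1}$, close to the inclusion. By \cite[Theorem 5.1]{EK}, such a family agrees, on a fixed neighborhood of $C$ and for small $w$, with a continuous family of homeomorphisms $\chi_w$ of $S^{k-1}$, where $\chi_0$ is the identity. Use the coordinates
\[
(w,\upsilon)=\big(x,\ \chi_x^{-1}(y)\big)
\]
on $Q$. In them, $\Sigma_Q$ is a product with $\mathbb{B}_\delta$ over a neighborhood of $C$. Choose a compact neighborhood $C'$ of $C$ inside that neighborhood. For small $\delta$, every point of $Q$ outside $\mathbb{B}_\delta\times C'$ flows to a minimum.

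Since $k-1\ge5$, we can apply (S3) and (S1). We get an isotopy $\theta_s$ of $Q$, with compact support $\Gamma$ in the basins of the minima, such that $\theta_1^*\Sigma_Q$ is a product of a ball and a smoothing $S$ of $S^{k-1}$ near $w=0$. Choose $\beta:\R\to[0,1]$ which is $0$ near $(-\infty,-\frac12]$ and $1$ on $[-\frac14,\infty)$. Extend the isotopy to $M$ by
\[
\phi_t(a)\longmapsto\phi_t\big(\theta_{s\beta(t)}(a)\big),\qquad a\in Q,\quad t\ge-\tfrac12,
\]
and by the identity elsewhere. It is continuous at the minima, because $\phi_t(\Gamma)$ converges to them uniformly. It is the identity near all other critical points. It preserves oriented orbits away from $\phi_{[-1/2,-1/4]}(\Gamma)$.

Pull back $\Sigma$ by its final stage and shrink $\delta$. Then $\Sigma$ is adapted near $K_{k-1}$ and near the part of $\D(p)$ outside the open unit disk. Near $Q$, it is the product $\mathbb{B}_\delta\times S\times\R$ in the coordinates $(w,\upsilon,\log|y|)$, where $w$ and $\upsilon$ are extended to be constant along orbits.

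\textit{(III). Filling in the handle.}

On $G=\{|x|<\delta,\ |y|\le1\}$, put
\[
y_1=|y|\,\chi_{|y|x}^{-1}(y/|y|),
\]
and put $y_1=0$ where $y=0$. Then $(x,y_1)$ identifies $G$ homeomorphically with $\mathbb{B}_\delta\times D^k$, and $|y_1|=|y|$. Since $|y|x$ is constant along orbits, the flow in these coordinates is still that of $(-x,y_1)$. Near $|y|=1$, the change from $(w,\log|y|)$ to $(x,\log|y|)$ is smooth. So $\Sigma|_G$ satisfies the hypothesis of Lemma \ref{lem_cone} in the coordinates $(x,y_1)$.

That lemma gives a concordance on $G$, constant near $|y|=1$, which ends at the smoothing defined by
\[
(x',y')=\big(x,\ |y_1|\,\psi(y_1/|y_1|)\big).
\]
In this chart, $X=(-x',y')$, $x'=x$ and $|y'|=|y|$. Combine these concordances with the constant concordance near the rest of $K_k$, and apply (S2). The new $\Sigma$ is adapted near $K_k$. This completes the induction.

\textit{(3). Conclusion.}

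Since $K_n=M$, we have obtained a smoothing $\Sigma$, concordant to the initial one, which is adapted on $M$. Its field $X'$ is locally trivial and has the same oriented orbits as $X$.

Suppose $p\succ q$. If $|q|=0$, then $\A(q)$ is open and there is nothing to check. Otherwise, $\D(p)$ is locally the zero set of $w_p$, so it is transverse to $\A(q)$ by Lemma \ref{lem_submersion}. By Lemma \ref{lem_known}(3), $X'$ is a Morse-Smale field on $(M,\Sigma)$.

By (S1), $g$ is isotopic to a diffeomorphism $h:(M,\Sigma)\to N$. This $h$ is a topological equivalence from $X$ to the Morse-Smale field $h_*X'$.
\end{proof}

\section{A Byproduct}\label{sec_byproduct}
Theorems \ref{thmB} and \ref{thmC} concern flow categories as topological categories. If the smooth structures on the moduli spaces are remembered as well, Section \ref{sec_faces} gives rigidity for every flow on every manifold.

\begin{proposition}
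Suppose two locally trivial Morse-Smale fields on $M$ and $N$ have isomorphic flow categories, and the isomorphism is a diffeomorphism of manifolds with corners on each $\bM(p,q)$. Then $M$ and $N$ are PL homeomorphic.
\end{proposition}
\begin{proof}
By Proposition \ref{prop_category}, the isomorphism is induced by an equivalence $h$. In Lemma \ref{lem_PL}, triangulate the moduli spaces of $M$ first. Use the images of these triangulations for the moduli spaces of $N$. Then $h$ is PL on every $\bM(p,q)$. Repeat the induction of Lemma \ref{lem_straight}, keeping the maps on the moduli spaces fixed. Since all $\bD(p)$ and $\bA(q)$ are PL balls, the Alexander trick now applies in every dimension. So $h^\sharp$ is isotopic to a PL homeomorphism, and Lemma \ref{lem_PL}(3) finishes the proof.
\end{proof}

\end{document}
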